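\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asss}[thm]{Assumptions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\hbX}{\hat{\boldsymbol{X}}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DSet}[1]{[\![#1]\!]}
\newcommand{\defeq}{\vcentcolon=}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the unimportance of distant players]{A short proof of the unimportance of distant players\\ in sparse stochastic differential games}
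\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cirant and Redaelli proved that the open-loop equilibrium trajectory of a player in a stochastic differential game on a graph changes little when the game is cut down to a ball around that player, with an error bound that is uniform in the time horizon. We give a short, self-contained proof of their theorem in its full generality. The original argument crosses the ball one sphere at a time, by means of a nonlinear recursion. Here the players' energy inequalities are added up once, with geometric weights. This also gives closed formulas for all the constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ players, labelled by $i \in \DSet N \defeq \{0,\dots,N-1\}$, move in $\R^d$ during the time interval $[0,T]$ according to
\begin{equation}\label{eq:X}
\di X^i_t = -D_pH^i\bigl(X^i_t,v^i(t,\bX_t)\bigr)\,\di t + \sigma^i\,\di B^i_t, \qquad X^i_0 \sim m^i_0 \in \mathcal P_2(\R^d).
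\end{equation}
Here $\bX = (X^i)_{i\in\DSet N}$, the $B^i$ are independent Brownian motions, and the $\sigma^i$ are constant matrices. With $\Sigma^i \defeq \sigma^i(\sigma^i)^\top$, the fields $v^i \colon [0,T]\times(\R^d)^N \to \R^d$ satisfy the \emph{Pontryagin system}
\begin{equation}\label{eq:v}
\begin{dcases}
-\partial_t v^i - \tfrac12\sum_{j\in\DSet N}\tr(\Sigma^jD_{jj}v^i) + D_xH^i(x^i,v^i) + \sum_{j\in\DSet N}D_jv^i\,D_pH^j(x^j,v^j) = D_if^i,\\
v^i(T,\cdot) = D_ig^i,
\end{dcases}
\end{equation}
whose data $H^i$, $f^i$, $g^i$ are $C^2$ functions. These equations describe open-loop Nash equilibria of the game in which player $i$ has Hamiltonian $H^i$, running cost $f^i$ and terminal cost $g^i$; see \cite{CD}. In a \emph{network game}, the costs of a player involve only its own state and the states of its neighbours in a given graph.

In mean field games \cite{HMC,LL}, a large population becomes tractable through averaging. On a sparse graph one relies on locality instead, that is, on the decay of the players' mutual influence with their distance. For linear-quadratic games, decay of this kind was established by Lacker and Soret \cite{LS} for correlations, and by Cirant and Redaelli \cite{CR24} for derivatives of closed-loop value functions. Neuman and Tuschmann \cite{NT} proved exponential bounds for truncated games under a contraction condition, in a model on undirected graphs where players respond to the average action of their neighbours. Related sensitivity estimates in optimisation and control can be found in \cite{GS,SAZ}.

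This note concerns the main theorem of Cirant and Redaelli in \cite{CR}, which they describe as the \emph{unimportance of distant players}. It bounds, uniformly in $T$, the error made on one player when all the players outside a ball are replaced by arbitrary processes. Their proof, the only one we know of, has two parts. First, by testing a Fokker--Planck equation in doubled variables, they bound the error of each player by the errors of its neighbours. Then \cite[Lemma~5.1]{CR} compares each sphere with the next one. The ratios in this comparison obey a nonlinear recursion in which every term involves all the previous ones. One induction sets up the recursion, its denominators must be kept positive, and a second induction bounds its solution.

We show that the second part can be replaced by summing a geometric series. If the inequality of each player at distance $h$ from the centre is multiplied by $\bar\gamma^h$, where $\bar\gamma$ is the desired rate, and the results are added, then the left-hand side absorbs every term except those on the boundary. No recursion or induction is needed. For the first part we keep the energy inequality of \cite{CR}, and we derive it directly from It\^o's formula, for all the players in the ball at once.

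Both tools are classical. Differentiating the product of the state and costate differences is the monotonicity method for forward-backward SDEs of Hu and Peng \cite{HP} and Peng and Wu \cite{PW}. Weighted sums of the players' monotonicity conditions go back to Rosen \cite{Ro}. Exponential weights are a standard route to spatial decay, as in the Combes--Thomas estimate \cite{CT}, in correlation bounds under Dobrushin's condition \cite{Fo,Gr,Ku}, and in optimal control \cite{GSW}. Our contribution is the observation that such a weight gives the whole theorem of \cite{CR}, including the case of unbounded degrees.

The result is stated as Theorem~\ref{thm:main} and illustrated in Section~\ref{sec:ex}. It is proved in Section~\ref{sec:proof}, with the weighted sum carried out in Section~\ref{sec:lem}.

\section{Set-up and main result}

The hypotheses are those of \cite{CR}. We abbreviate $\varphi(a)-\varphi(b)$ to $\varphi|^a_b$.

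\begin{asss}\label{ass}
Every player $i$ has a set of neighbours $\Nc_i \subset \DSet N\setminus\{i\}$ and constants $\kappa^i,K_f^i>0$ and $K_g^i,\ell_f^i,\ell_g^i \geq 0$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $x,p,\bar x,\bar p\in\R^d$,
\[
-D_xH^i\big|^{(x,p)}_{(\bar x,\bar p)}\cdot(x-\bar x) + D_pH^i\big|^{(x,p)}_{(\bar x,\bar p)}\cdot(p-\bar p) \geq \kappa^i\Bigl|D_pH^i\big|^{(x,p)}_{(\bar x,\bar p)}\Bigr|^2.
\]
\item The costs $f^i$ and $g^i$ do not depend on $x^j$ unless $j\in\Nc_i\cup\{i\}$.
\item For all $\bs x,\bs y\in(\R^d)^N$ and $t\in[0,T]$,
\begin{align*}
D_if^i(t,\cdot)\big|^{\bs x}_{\bs y}\cdot(x^i-y^i) &\geq K_f^i|x^i-y^i|^2 - \ell_f^i\sum_{j\in\Nc_i}|x^j-y^j|^2,\\
D_ig^i\big|^{\bs x}_{\bs y}\cdot(x^i-y^i) &\geq K_g^i|x^i-y^i|^2 - \ell_g^i\sum_{j\in\Nc_i}|x^j-y^j|^2.
\end{align*}
\end{enumerate}
\end{asss}

A solution of \eqref{eq:v} is called \emph{admissible} if it is of class $C^{1,2}$ and has bounded derivatives. We shall only use the bound on the first derivatives in space.

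\begin{remark}\label{rmk:graph}
The relation $j\in\Nc_i$, written $j\sim i$, defines a directed graph. Let $|j|$ be the least $h\geq0$ for which there is a chain $j=i_h\sim\dots\sim i_0=0$, with $|j|=\infty$ if there is no such chain. Then
\begin{equation}\label{eq:tri}
j\sim i \quad\implies\quad |j|\leq|i|+1.
\end{equation}
The shape of the graph will enter through the numbers
\[
N_j^h \defeq \#\{i\in\DSet N:\ j\sim i,\ |i|=h\}.
\]
\end{remark}

We now cut the game down around player $0$. Fix an integer $r\geq1$ and set
\[
I\defeq\{i:\ |i|<r\},\qquad S\defeq\{j:\ |j|=r\}.
\]
By \eqref{eq:tri}, all neighbours of players in $I$ belong to $I\cup S$. Replace the players outside $I$ by an arbitrary measurable process $\bs Z=(Z^j)_{j\notin I}$ with bounded second moments. The remaining players then have the costs
\[
\hat f^i(t,\hat{\bs x})\defeq\E f^i(t,\hat{\bs x},\bs Z_t),\qquad \hat g^i(\hat{\bs x})\defeq\E g^i(\hat{\bs x},\bs Z_T),\qquad i\in I,\ \hat{\bs x}\in(\R^d)^I,
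\]
the expectations being understood to be finite. The derivative $D_i$ commutes with these expectations: by (c), $f^i$ and $g^i$ are convex in $x^i$, so their difference quotients are monotone and dominated convergence applies.

The \emph{reduced system} is \eqref{eq:v} with $(I,\hat f,\hat g)$ in place of $(\DSet N,f,g)$. A solution $\hat v=(\hat v^i)_{i\in I}$ of it, defined on $[0,T]\times(\R^d)^I$, determines the reduced trajectories $\hbX=(\hat X^i)_{i\in I}$ through
\begin{equation}\label{eq:Xhat}
\di\hat X^i_t = -D_pH^i\bigl(\hat X^i_t,\hat v^i(t,\hbX_t)\bigr)\,\di t+\sigma^i\,\di B^i_t,\qquad \hat X^i_0=X^i_0.
\end{equation}
We have used the same noises and starting points as in \eqref{eq:X}. This choice of coupling does not affect the laws of the solutions, because the drifts are locally Lipschitz in space. As in \cite{CR}, solutions of \eqref{eq:X} and \eqref{eq:Xhat} are understood to have second moments bounded on $[0,T]$, although Remark~\ref{rmk:mom} shows that this convention can be dropped. We denote second moments by $\fm_2$ and the quadratic Wasserstein distance by $\mathcal W_2$.

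Finally, the strength of the interactions is measured by
\begin{equation}\label{eq:theta}
\theta\defeq\max_{i\in I,\ j\sim i}\biggl(\frac{\ell_g^i}{\tilde K_g^j}\vee\frac{\ell_f^i}{\tilde K_f^j}\biggr),\qquad\text{where}\quad \tilde K_g^j\defeq K_g^j+\frac{\kappa^j}{8T},\quad \tilde K_f^j\defeq K_f^j+\frac{\kappa^j}{8T^2}.
\end{equation}
A maximum over the empty set is taken to be $0$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass}, let $v$ and $\hat v$ be admissible solutions of \eqref{eq:v} and of the reduced system, and let $X^i_t\sim m^i_t$ and $\hat X^i_t\sim\hat m^i_t$ solve \eqref{eq:X} and \eqref{eq:Xhat}. Take any $\bar\gamma\in(0,1)$ and any $\fn\geq1$ such that
\begin{equation}\label{eq:n}
N_j^h\leq\fn\qquad\text{for all } j\in\DSet N \text{ and } h<r.
\end{equation}
If
\begin{equation}\label{eq:small}
\theta\leq\theta^*\defeq\frac{\bar\gamma(1-\bar\gamma)}{2\fn},
\end{equation}
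then
\begin{equation}\label{eq:main}
\frac1T\int_0^T\mathcal W_2(m^0_t,\hat m^0_t)^2\,\di t\leq C_r\,\gamma^{(r)}\sum_{j\in S}\,\sup_{t\in[0,T]}\bigl(\fm_2(m^j_t)+\fm_2(Z^j_t)\bigr),
\end{equation}
with
\[
\gamma^{(r)}=\bar\gamma^r\qquad\text{and}\qquad C_r=2\max_{j\in S}\frac{\kappa^j+K_g^j+K_f^j}{\min\{\kappa^0/8,\,K_f^0\}}.
\]
\end{thm}

This contains both assertions of \cite[Theorem~2.3]{CR}, in whose notation $I=\bigcup_{k\in\DSet r}\Nc_0^{(k)}$ and $S=\Nc_0^{(r)}$, while $\theta$ is the same number. The first assertion is that on every graph \eqref{eq:main} holds for some $\theta^*\in(0,1)$ and $\gamma^{(r)}\geq0$, with $C_r$ determined by the constants $\kappa^j,K_g^j,K_f^j$ for $j\in S\cup\{0\}$. It follows because \eqref{eq:n} is always true with $\fn=\#I$. The second is that, when $N_j^h\leq\fn$ for all $j$ and $h$, one can achieve $\gamma^{(r)}\leq\bar\gamma^r$ with a threshold that depends on $\fn$ and $\bar\gamma$ alone. Formula \eqref{eq:small} is such a threshold.

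\section{Examples}\label{sec:ex}

The two examples below play no role in the proof. The first shows that the degrees need not be bounded. The second shows that the same method gives a better threshold when they are.

\begin{example}
Let $\Nc_i=\{j\in\DSet N:\ j\leq i+1,\ j\neq i\}$. Player $0$ is a neighbour of everybody else, and player $N-1$ has $N-1$ neighbours. Still $|i|=i$, so each sphere contains at most one player and \eqref{eq:n} holds with $\fn=1$. Hence $\theta\leq\frac18$ gives $\gamma^{(r)}=2^{-r}$, for every $N$.
\end{example}

\begin{example}
Suppose that each player is a neighbour of at most $\Delta$ others, and that $\theta\Delta<\rho<1$. By \eqref{eq:tri},
\[
\theta\sum_{i\in I:\ j\sim i}\rho^{|i|}\leq\frac{\theta\Delta}{\rho}\,\rho^{|j|}\qquad\text{for all } j\in I\cup S.
\]
Remark~\ref{rmk:gen} then gives \eqref{eq:main}, without assuming \eqref{eq:small}, with
\[
\gamma^{(r)}=\frac{\theta\Delta}{\rho-\theta\Delta}\,\rho^r.
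\]
So $\gamma^{(r)}$ decays exponentially as soon as $\theta<1/\Delta$. For a cycle this is the threshold $\frac12$ found in \cite[Example~3.1]{CR}, and for a box in $\mathbb Z^2$ it is $\frac14$.
\end{example}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\xi^i\defeq X^i-\hat X^i$ for $i\in I$. We measure the error of player $j\in I\cup S$ by the integrable random variable
\[
U_j\defeq\tilde K_g^j\,e^j_T+\tilde K_f^j\int_0^Te^j_t\,\di t,\qquad\text{where}\quad
e^j_t\defeq\begin{cases}|\xi^j_t|^2&\text{if } j\in I,\\[2pt] 2|X^j_t|^2+2\,\fm_2(Z^j_t)&\text{if } j\in S.\end{cases}
\]

Fix $i\in I$, and let $Y_t\defeq v^i(t,\bX_t)$ and $\hat Y_t\defeq\hat v^i(t,\hbX_t)$. The noise cancels in $\xi^i$, which is therefore a $C^1$ path starting from $0$. By It\^o's formula and the equations for $v^i$ and $\hat v^i$,
\[
\dot\xi^i_t=-D_pH^i\big|^{(X^i_t,Y_t)}_{(\hat X^i_t,\hat Y_t)},\qquad
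\di(Y_t-\hat Y_t)=\Bigl(D_xH^i\big|^{(X^i_t,Y_t)}_{(\hat X^i_t,\hat Y_t)}-F_t\Bigr)\di t+\sum_{j\in\DSet N}Q^j_t\,\di B^j_t,
\]
and $Y_T-\hat Y_T=G$. Here
\[
F_t\defeq D_if^i(t,\bX_t)-D_i\hat f^i(t,\hbX_t),\qquad G\defeq D_ig^i(\bX_T)-D_i\hat g^i(\hbX_T),
\]
and the matrices $Q^j_t\defeq\bigl(D_jv^i(t,\bX_t)-D_j\hat v^i(t,\hbX_t)\bigr)\sigma^j$, with $D_j\hat v^i=0$ for $j\notin I$, are bounded. Apply the product rule to $\xi^i\cdot(Y-\hat Y)$ and use Assumption~(a) to get
\begin{equation}\label{eq:energy}
\kappa^i\int_0^T|\dot\xi^i_t|^2\,\di t+\int_0^T\xi^i_t\cdot F_t\,\di t+\xi^i_T\cdot G\leq M^i_T,\qquad M^i_t\defeq\sum_{j\in\DSet N}\int_0^t\xi^i_s\cdot Q^j_s\,\di B^j_s.
\end{equation}

We bound the three terms on the left from below. By the Cauchy--Schwarz inequality, $e^i_t\leq T\int_0^T|\dot\xi^i_s|^2\,\di s$ for every $t$, so
\[
\kappa^i\int_0^T|\dot\xi^i_t|^2\,\di t\geq\frac{\kappa^i}{8T}\,e^i_T+\frac{\kappa^i}{8T^2}\int_0^Te^i_t\,\di t.
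\]
Next use Assumption~(c) with $\bs x=\bX_t$ and $\bs y=(\hbX_t,\bs z)$, and integrate in $\bs z$ against the law of $\bs Z_t$. Since $|X^j_t-z^j|^2\leq2|X^j_t|^2+2|z^j|^2$, this gives
\[
\xi^i_t\cdot F_t\geq K_f^i\,e^i_t-\ell_f^i\sum_{j\sim i}e^j_t,\qquad \xi^i_T\cdot G\geq K_g^i\,e^i_T-\ell_g^i\sum_{j\sim i}e^j_T.
\]
By \eqref{eq:theta} we have $\ell_f^i\leq\theta\tilde K_f^j$ and $\ell_g^i\leq\theta\tilde K_g^j$ whenever $j\sim i$. Thus \eqref{eq:energy} yields
\begin{equation}\label{eq:U}
U_i\leq\theta\sum_{j\sim i}U_j+M^i_T\qquad\text{for all } i\in I.
\end{equation}

The quadratic variation $\langle M^i\rangle_T$ is at most a constant times $U_i$, so $\E M^i_T=0$. Lemma~\ref{lem} below therefore applies to $u_j=\E U_j$, and gives $\E U_0\leq\bar\gamma^r\sum_{j\in S}\E U_j$.

It remains to read off the constant. Since $\mathcal W_2(m^0_t,\hat m^0_t)^2\leq\E e^0_t$, the definition of the $U_j$ shows that
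\begin{align*}
T\,\E U_0&\geq\Bigl(\frac{\kappa^0}8+K_f^0T^2\Bigr)\,\frac1T\int_0^T\mathcal W_2(m^0_t,\hat m^0_t)^2\,\di t,\\
T\,\E U_j&\leq2\Bigl(\frac{\kappa^j}4+K_g^jT+K_f^jT^2\Bigr)\sup_{t\in[0,T]}\bigl(\fm_2(m^j_t)+\fm_2(Z^j_t)\bigr)\qquad\text{for } j\in S.
\end{align*}
The polynomial in the first line is at least $\min\{\kappa^0/8,K_f^0\}(1+T^2)$, and the one in the second line is at most $(\kappa^j+K_g^j+K_f^j)(1+T^2)$. Cancelling $1+T^2$ proves \eqref{eq:main}.
\end{proof}

\section{A weighted estimate for inequalities on graphs}\label{sec:lem}

The following lemma completes the proof.

\begin{lem}\label{lem}
Assume \eqref{eq:n} and \eqref{eq:small}. If non-negative real numbers $(u_j)_{j\in I\cup S}$ satisfy $u_i\leq\theta\sum_{j\sim i}u_j$ for all $i\in I$, then $u_0\leq\bar\gamma^r\sum_{j\in S}u_j$.
\end{lem}

\begin{proof}
Let $j\in I\cup S$. Every $i\in I$ with $j\sim i$ has $|i|\geq|j|-1$ by \eqref{eq:tri}, and each value of $|i|$ occurs for at most $\fn$ such players. Hence
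\begin{equation}\label{eq:weight}
\theta\sum_{i\in I:\ j\sim i}\bar\gamma^{|i|}\leq\theta\fn\,\frac{\bar\gamma^{|j|-1}}{1-\bar\gamma}\leq\frac12\,\bar\gamma^{|j|}.
\end{equation}
Multiply the $i$-th inequality by $\bar\gamma^{|i|}$, sum over $i\in I$, and exchange the two sums:
\[
\sum_{i\in I}\bar\gamma^{|i|}u_i\leq\frac12\sum_{j\in I}\bar\gamma^{|j|}u_j+\frac12\,\bar\gamma^r\sum_{j\in S}u_j.
\]
Thus $u_0\leq\sum_{i\in I}\bar\gamma^{|i|}u_i\leq\bar\gamma^r\sum_{j\in S}u_j$.
\end{proof}

We end with two complements, neither of which was used in the proof.

\begin{remark}\label{rmk:gen}
Suppose that the inequality between the outer terms of \eqref{eq:weight} holds with some $\rho\in(0,1)$ and $q\in[0,1)$ in place of $\bar\gamma$ and $\frac12$. If $u_i\leq\theta\sum_{j\sim i}u_j+s_i$ for $i\in I$, with $s_i\in\R$, then the same summation gives
\begin{equation}\label{eq:gen}
(1-q)\sum_{i\in I}\rho^{|i|}u_i\leq q\,\rho^r\sum_{j\in S}u_j+\sum_{i\in I}\rho^{|i|}s_i.
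\end{equation}
Using this with $s_i=0$ instead of Lemma~\ref{lem}, we obtain \eqref{eq:main} with $\gamma^{(r)}=\frac q{1-q}\,\rho^r$.
\end{remark}

\begin{remark}\label{rmk:mom}
The convention on second moments served only to make the $U_j$ integrable, and this is automatic whenever the right-hand side of \eqref{eq:main} is finite. Indeed, $R\defeq\bar\gamma^r\sum_{j\in S}U_j$ is then integrable. Applying \eqref{eq:gen} pathwise to \eqref{eq:U}, we find
\[
V\defeq\sum_{i\in I}\bar\gamma^{|i|}U_i\leq R+M_T,\qquad M\defeq2\sum_{i\in I}\bar\gamma^{|i|}M^i.
\]
The continuous local martingale $M$ satisfies $\lambda\langle M\rangle_T\leq V$ for some constant $\lambda>0$. Therefore
\[
\tfrac12V\leq R+M_T-\tfrac\lambda2\langle M\rangle_T\leq R+\lambda^{-1}\exp\Bigl(\lambda M_T-\tfrac{\lambda^2}2\langle M\rangle_T\Bigr).
\]
The exponential is the terminal value of a positive local martingale starting from $1$. Its mean is at most $1$, and so $\E V<\infty$.
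\end{remark}

\begin{thebibliography}{99}

\bibitem{CD} R.~Carmona and F.~Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem{CR24} M.~Cirant and D.~F.~Redaelli, \emph{Some remarks on linear-quadratic closed-loop games with many players}, arXiv:2401.06534 (2024).

\bibitem{CR} M.~Cirant and D.~F.~Redaelli, \emph{On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157 (2026).

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Fo} H.~F\"ollmer, \emph{A covariance estimate for Gibbs measures}, J. Funct. Anal. \textbf{46} (1982), 387--395.

\bibitem{GSW} S.~G\"ottlich, M.~Schaller and K.~Worthmann, \emph{Perturbations in PDE-constrained optimal control decay exponentially in space}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), Paper No.~27.

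\bibitem{Gr} L.~Gross, \emph{Decay of correlations in classical lattice models at high temperature}, Comm. Math. Phys. \textbf{68} (1979), 9--27.

\bibitem{GS} L.~Gr\"une and M.~Sperl, \emph{Decaying sensitivity of the zero solution for a class of nonlinear optimal control problems}, arXiv:2602.05020 (2026).

\bibitem{HP} Y.~Hu and S.~Peng, \emph{Solution of forward-backward stochastic differential equations}, Probab. Theory Related Fields \textbf{103} (1995), 273--283.

\bibitem{HMC} M.~Huang, R.~P.~Malham\'e and P.~E.~Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006), 221--251.

\bibitem{Ku} H.~K\"unsch, \emph{Decay of correlations under Dobrushin's uniqueness condition and its applications}, Comm. Math. Phys. \textbf{84} (1982), 207--222.

\bibitem{LS} D.~Lacker and A.~Soret, \emph{A case study on stochastic games on large graphs in mean field and sparse regimes}, Math. Oper. Res. \textbf{47} (2022), 1530--1565.

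\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007), 229--260.

\bibitem{NT} E.~Neuman and S.~Tuschmann, \emph{Stochastic games on large sparse graphs}, arXiv:2602.15557 (2026).

\bibitem{PW} S.~Peng and Z.~Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. \textbf{37} (1999), 825--843.

\bibitem{Ro} J.~B.~Rosen, \emph{Existence and uniqueness of equilibrium points for concave $N$-person games}, Econometrica \textbf{33} (1965), 520--534.

\bibitem{SAZ} S.~Shin, M.~Anitescu and V.~M.~Zavala, \emph{Exponential decay of sensitivity in graph-structured nonlinear programs}, SIAM J. Optim. \textbf{32} (2022), 1156--1183.

\end{thebibliography}

\end{document}
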